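\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\setenumerate{label=\textup{(\alph*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title[Restriction of stratified bundles to curves and arcs]{Restriction of stratified bundles to curves and arcs over any algebraically closed field}
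\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every algebraically closed field of positive characteristic, regular singularity of a stratified bundle can be checked on formal arcs. It can be checked on curves if the bundle has finite slope. Over a countable field curves alone do not suffice, and we determine the surfaces and the monodromy groups for which they do.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Deligne \cite{Del}, a flat connection on a smooth complex variety has regular singularities exactly when its restrictions to curves do.

Let $k$ be an algebraically closed field of characteristic $p>0$. The corresponding objects on a smooth $k$-variety $X$ are the stratified bundles, that is, the $\cO_X$-coherent $\mathscr{D}_{X/k}$-modules. Kindler proved the analogue of Deligne's theorem when $k$ is uncountable \cite[Thm.~1.1]{KinB}. Using work of Kerz and Schmidt \cite{KS}, he also proved it over any $k$ for bundles with finite monodromy \cite[Thm.~8.3]{KinA}. He left open whether uncountability is needed in general.

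We show that it is needed, and we give two criteria which hold without it. Say that a stratified bundle has \emph{finite slope} if, in a local basis and local coordinates, the matrices of the divided derivatives $\partial^{(\mu)}$ have poles of order $O(|\mu|)$ at infinity; see Definition~\ref{def:rs}. This condition bounds the irregularity but does not exclude it. For example, all bundles with finite monodromy satisfy it.

\begin{Theorem}\label{thm:main}
Let $k$ be any algebraically closed field of characteristic $p>0$, and let $E$ be a stratified bundle on a smooth $k$-variety $X$. The following are equivalent.
\begin{enumerate}
\item $E$ is regular singular.
\item The pullback of $E$ along every formal arc $\Spec k\ls{\tau}\to X$ is regular singular.
\item $E$ has finite slope, and its pullback to every smooth $k$-curve is regular singular.
\end{enumerate}
\end{Theorem}

We say that the \emph{curve criterion holds for $E$} if either $E$ is regular singular or its pullback to some smooth $k$-curve is not. Theorem~\ref{thm:main} gives the curve criterion for all bundles of finite slope. By Lemma~\ref{lem:slope}, these include all stratified bundles on $X$ if $X$ has a normal projective compactification with boundary of codimension at least $2$. The next result describes what happens when no condition is put on the slope.

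\begin{Theorem}\label{thm:countable}
Assume that $k$ is countable.
\begin{enumerate}
\item If $\trdeg_k\cO(X)\geq2$, for instance if $X=\A^2$, then $X$ carries a stratified bundle of rank $2$ which is trivial on every curve and is not regular singular.
\item Let $X$ be a smooth surface. The curve criterion holds for all stratified bundles on $X$ if and only if $\trdeg_k\cO(X)\leq1$.
\item Let $G$ be a smooth linear algebraic group over $k$. The curve criterion holds for all stratified bundles with monodromy group $G$, on all smooth varieties, if and only if $G^0$ is a torus.
\end{enumerate}
\end{Theorem}

We do not know whether (b) remains true in dimension at least $3$. Kindler also showed that it suffices to test on curves defined over extensions of $k$ \cite[Cor.~1.2]{KinB}. We find the exact size of the extension required.

\begin{Corollary}\label{cor:trdeg}
Let $k'\supseteq k$ be algebraically closed with $\trdeg_kk'\geq\dim X-1$. If $E\otimes k'$ is regular singular on every smooth $k'$-curve, then $E$ is regular singular. If $k$ is countable and $X$ is affine, this fails for every smaller transcendence degree.
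\end{Corollary}

The example in Theorem~\ref{thm:countable}(a) uses the enumeration idea of Battiston \cite[\S5]{Bat}. She constructed a bundle on $\A^2$, stratified relative to $\A^1$, which is trivial on the closed fibres but not regular singular on the geometric generic fibre. Building stratified bundles from infinite products of matrices, as we do for (c), goes back to Matzat and van der Put \cite{MvdP}.

The main difficulty lies in the implication (c)$\Rightarrow$(a) of Theorem~\ref{thm:main}. Exponents are $p$-adic integers and may be Liouville numbers. As a result, the pole orders of the logarithmic operators can be unbounded while growing very slowly, and it is not enough to show that the slope is zero. We use approximate exponents modulo $p^n$, in the spirit of Christol--Mebkhout \cite{CM} and Dwork \cite{Dw}, and convexity on monomial valuations, in the spirit of Kedlaya \cite{Ked}. A failure of regularity would produce more orders of magnitude than there are differences of exponents.

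Section~\ref{sec:rs} contains the definitions and Section~\ref{sec:poles} the estimates along one divisor. We prove (c)$\Rightarrow$(a) for surfaces in Section~\ref{sec:surfaces} and finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:arcs}. Theorem~\ref{thm:countable} and Corollary~\ref{cor:trdeg} are proved in Section~\ref{sec:countable}.

\section{Regular singularity and finite slope}\label{sec:rs}

Varieties are integral and separated. We let $X$ be smooth of dimension $d$, and $E$ a stratified bundle of rank $r$ on $X$. By Katz's theorem \cite[Thm.~1.3]{Gie}, a stratification is the same as a chain $E=E_0\supseteq E_1\supseteq\cdots$ of $\cO_X^{p^n}$-modules $E_n$ with $\cO_X^{p^n}\otimes E_{n+1}\cong E_n$. A differential operator has \emph{level $n$} if it is linear over $p^n$-th powers. It then acts on $E=\cO_X\otimes E_n$ through the first factor. For a pullback, $(\phi^*E)_n$ is spanned by the image of $E_n$.

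Let $K$ be $k(X)$ or $k\ls{\tau}$. Let $V=V_0\supseteq V_1\supseteq\cdots$ be the generic fibre of $E$, respectively its pullback along an arc. Fix a basis $e=(e_1,\dots,e_r)$ of $V$. The \emph{matrix} of an operator $\theta$ is the matrix $B$ with $\theta(e)=eB$. A real valuation $v$ of $K/k$ is extended to vectors and matrices by taking the minimum over the coordinates, and $-v$ is called the \emph{pole order}.

A $p$-basis $z$ of $K$ gives divided derivatives $\partial^{(\mu)}$ and operators $\delta^{(\mu)}=z^\mu\partial^{(\mu)}$. Both families satisfy the Leibniz rule. We have
\[
V=\bigoplus_{\beta\bmod p^n}z^\beta V_n ,
\]
and we write $\pi_\beta$ for the projectors. If all $\mu_i<p^n$, then $\delta^{(\mu)}$ acts on $z^\beta V_n$ by $\binom{\beta}{\mu}$. So these $\delta^{(\mu)}$ and the $\pi_\beta$ have the same $\F_p$-span.

We call $z$ \emph{orthogonal} for $v$ if no $\pi_\beta$ lowers $v$ on $K$. We only use valuations which admit an orthogonal $p$-basis. For $k\ls{\tau}$ we take $z=\tau$. For a divisorial valuation, always normalized to have value group $\Z$, we can take \emph{adapted coordinates} $(t,y)$. Here $t$ is a uniformizer and $y=(y_2,\dots,y_d)$ consists of units whose residues form a separating transcendence basis.

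\begin{Definition}\label{def:rs}
A vector is \emph{$n$-pure} if it has the form $fb$ with $f\in K$ and $b\in V_n$. Let $a_v(n)$ be the infimum of the $c\geq0$ such that every $e_i$ is a sum of $n$-pure vectors of pole order at most $c$.

We call $V$ \emph{regular singular at $v$} if $a_v$ is bounded. We say that $E$ has \emph{finite slope} if $a_v(n)=O(p^n)$ for every divisorial valuation $v$ of $k(X)$.
\end{Definition}

The function $a_v$ is nondecreasing and $a_v(0)=0$. A change of $e$ alters it by a bounded amount. It does not increase under an extension of valued fields. It is bounded if $V$ is a sum of modules of rank one. It is also bounded if $v$ has a centre on $X$, because $E$ is locally generated by $E_n$.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item If an operator of level $n$ lowers $v$ by at most $c$ on $K$, then it lowers $v$ by at most $c+a_v(n)$ on $V$.
\item For any $p$-basis $z$, the largest pole order of the matrices of the $\delta^{(\mu)}$ of level $n$ lies between $a_v(n)$ and $a_v(n)+Cp^n$. It equals $a_v(n)$ if $z$ is orthogonal. Moreover $\partial^{(\mu)}$ lowers $v$ on $K$ by at most $C|\mu|$. Here $C$ depends only on $z$ and $v$.
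\end{enumerate}
\end{Lemma}

\begin{proof}
If $e_i=\sum f_jb_j$ with $b_j\in V_n$, then $\theta(fe_i)=\sum\theta(ff_j)b_j$. This gives (a).

The lower bound in (b) holds because $e_i=\sum_\beta\pi_\beta e_i$. As $K$ has an orthogonal basis over $K^p$, the projectors of level one lower $v$ on $K$ by at most some constant $c$. By iteration, those of level $n$ lower it by at most $c(1+p+\dots+p^{n-1})$. The remaining assertions follow from this and (a).
\end{proof}

Recall from \cite{KinA} that a \emph{good partial compactification} is a smooth variety $\Xb\supseteq X$ whose boundary has strict normal crossings. The bundle $E$ is \emph{regular singular} if, on every such $\Xb$, it extends to a torsion free coherent sheaf stable under the logarithmic differential operators.

\begin{Proposition}\label{prop:equiv}
$E$ is regular singular if and only if $a_v$ is bounded for every divisorial valuation $v$ of $k(X)$.
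\end{Proposition}

\begin{proof}
In adapted coordinates, the logarithmic operators at $v$ are spanned over $\cO_v$ by the $\delta^{(\mu)}$. By Lemma~\ref{lem:basic} and the Leibniz rule, $a_v$ is bounded if and only if $V$ has an $\cO_v$-lattice stable under them. Stable lattices at the generic points of $\Xb\setminus X$ determine a stable reflexive extension of $E$. Finally, a divisorial valuation without centre on $X$ is the boundary of a good partial compactification: blow up its successive centres on a compactification \cite[Thm.~8.3.26]{Liu}, and discard a closed subset of the boundary.
\end{proof}

A \emph{chart} is an affine open $U\subseteq X$ with a basis $e$ of $E|_U$ and \'etale coordinates $z$ which are units.

\begin{Lemma}\label{lem:slope}
\begin{enumerate}
\item If $a_v(n)=O(p^n)$ for all prime divisors of one normal projective model of $k(X)$, then $E$ has finite slope.
\item Assume that $E$ has finite slope. Let $U$ be a chart and $\phi$ a $k$-homomorphism from $\cO(U)$ to a valued field $(K',v')$ over $k$. There is a constant $C$ such that for every $s\in E(U)$ the function $-v'(\phi^*\partial^{(\mu)}s)-C|\mu|$ of $\mu$ is bounded above.
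\item Finite slope is preserved by pullback along morphisms of smooth varieties. It descends along finite \'etale coverings.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Lemma~\ref{lem:basic}, the matrix entries of the $\delta^{(\mu)}$ of level $n$ are sections of $\cO(Cp^nR)$, for a fixed effective Cartier divisor $R$ on the model. So their pole order is $O(p^n)$ at every valuation.

(b) Choose a normal projective compactification of $U$ whose boundary supports an effective Cartier divisor $R$. By Lemma~\ref{lem:basic}, the coordinates of $\partial^{(\mu)}s$ are sections of $\cO((C|\mu|+C_s)R)$. Pull this back to the valuation ring of $v'$.

(c) Choose a chart which meets the image of the morphism $\phi$. The vectors $\phi^*\pi_\beta e_i$ are $n$-pure and add up to $\phi^*e_i$. By (b) their pole order is $O(p^n)$. For descent, use Lemma~\ref{lem:basic}(b) and the fact that a $p$-basis remains one in a finite separable extension.
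\end{proof}

It is enough to control the direction transversal to a divisor. The proof uses Gieseker's diagonalization argument \cite[\S3]{Gie}.

\begin{Lemma}\label{lem:transversal}
Let $(t,y)$ be adapted coordinates at $v$. If the matrices of the operators $\delta_t^{(m)}=t^m\partial_t^{(m)}$ have bounded pole order, then $a_v$ is bounded.
\end{Lemma}

\begin{proof}
Write the completion of $K$ as $\kappa\ls{t}$ with $k(y)\subseteq\kappa$. The completion $\widehat V$ has a $\kappa\ps{t}$-lattice $\Lambda$ stable under the $\delta_t^{(m)}$. These operators span the algebra of locally constant functions $\Z_p\to\F_p$. So they are simultaneously diagonalizable on each $\Lambda/t^j\Lambda$, and eigenvectors lift. Hence $\Lambda$ has a basis $x_1,\dots,x_r$ with $\delta_t^{(m)}x_i=\binom{\alpha_i}{m}x_i$ and $\alpha_i\in\Z_p$.

Multiply the $x_i$ by powers of $t$ so that no $\alpha_i-\alpha_j$ is a nonzero integer. The $\alpha_i$-eigenspace of $\widehat V$ is then the $\kappa$-span of the $x_j$ with $\alpha_j=\alpha_i$. It is preserved by the $\partial_y^{(\nu)}$, which commute with the $\delta_t^{(m)}$. Thus the lattice spanned by the new $x_i$ is stable under all $\delta^{(\mu)}$.
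\end{proof}

\section{Pole orders along a divisor}\label{sec:poles}

In this section $v$ is the valuation of a prime divisor $D$ on a model of $K=k(X)$, and $t$ is a uniformizer. The \emph{leading coefficient} of $b\in K^\times$ is $\bar b=(t^{-v(b)}b)|_D$. We first show that regularity along a subvariety forces leading coefficients to vanish.

\begin{Lemma}\label{lem:vanish}
Let $x\in D$ be a closed point with \'etale coordinates $(t,y,y')$, where $y$ and $y'$ are tuples and $y'(x)=0$. Assume that near $x$ the locus $t\neq0$ lies in $X$ and $e$ is a basis of $E$ on it. Let $\alpha(j)$ be the largest pole order of the matrices of the $\partial_{y'}^{(\nu)}$ with $|\nu|\leq j$.

If the restriction of $E$ to $\{y'=0\}$ is regular singular along $t=0$, then there is a constant $N$ such that
\[
-v(b)\leq N+2\alpha(\mult_x\bar b)
\]
for every nonzero entry $b$ of the matrix of any operator $\theta=\delta_t^{(m)}\partial_y^{(\mu)}$.
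\end{Lemma}

\begin{proof}
Complete at $x$ and expand in powers of $y'$. Let $B_\nu$ be the matrix of $\partial_{y'}^{(\nu)}$. By Taylor's formula, the basis $h=eQ$ with
\[
Q=\sum_\nu(-y')^\nu B_\nu,\qquad Q^{-1}=\sum_\nu y'^{\,\nu}\,(B_\nu|_{y'=0})
\]
is horizontal in the variables $y'$, and $h\equiv e$ modulo $y'$. The operators $\theta$ commute with the $\partial_{y'}^{(\nu)}$. So their matrices in the basis $h$ do not depend on $y'$, and equal their matrices on $\{y'=0\}$. By assumption these have pole order at most some $N$.

Modulo $(y')^{j+1}$, both $Q$ and $Q^{-1}$ have pole order at most $\alpha(j)$. By the Leibniz rule, $b$ has pole order at most $N+2\alpha(j)$ modulo $(y')^{j+1}$. For $j=\mult_x\bar b$, the function $\bar b$ is nonzero modulo $(y')^{j+1}$.
\end{proof}

The next lemma limits this vanishing. It is a geometric form of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}.

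\begin{Lemma}\label{lem:mult}
Assume that the model is normal and projective and that $d\geq2$. Let $R$ be an effective divisor and $\epsilon>0$. Every dense open subset of $D$ contains a finite set $\Sigma$ with the following property: if $\Delta\geq1$ is an integer and $\dv(b)\geq-\Delta R$, then $\mult_x\bar b\leq\epsilon\Delta$ for some $x\in\Sigma$.

The same holds, with affine space in place of $D$, for nonzero polynomials of degree at most $\Delta$.
\end{Lemma}

\begin{proof}
Taking degrees gives $|v(b)|=O(\Delta)$. So $\bar b$ defines a nonzero section of $\cO(\Delta H)$ on the normalization of $D$, for a fixed very ample $H$. It therefore suffices to treat sections of $\cO(\Delta H)$ on a normal projective variety $Z$.

If $Z$ is a curve, take more than $\deg H/\epsilon$ general points. Otherwise take $M>2/\epsilon$ general hyperplane sections, which are normal varieties. A nonzero section vanishes along one of them to order at most $\Delta/M$. Divide by the corresponding power of the equation of this hyperplane, restrict to it, and use induction with $\epsilon/2$.
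\end{proof}

We now relate $a_v$ to approximate exponents. An \emph{$n$-frame} is a basis $x_1,\dots,x_r$ of $V$ consisting of $n$-pure vectors $x_i=f_ib_i$. Its \emph{weights} are the classes $v(f_i)\in\Z/p^n$, which are well defined. We write $\|\beta\|$ for the least absolute value of an integer representing $\beta\in\Z/p^n$.

Two bases are at \emph{distance at most $c$} if the transition matrix and its inverse have pole order at most $c$. An $n$-frame at distance at most $c$ from $e$ gives $a_v(n)\leq2c$. Conversely, there is an $n$-frame at distance at most $a_v(n)$ from $e$: choose a basis of the lattice spanned by the $\pi_\beta e_i$ from among these generators, using adapted coordinates.

\begin{Lemma}\label{lem:weights}
Let $x$ and $x'=xQ$ be $n$-frames with weights $\beta_i$ and $\beta'_j$. Then $v(Q_{ij})\equiv\beta'_j-\beta_i$ modulo $p^n$ whenever $Q_{ij}\neq0$. If the frames are at distance at most $c$, then for each $j$ there is an $i$ with $\|\beta'_j-\beta_i\|\leq2rc$.
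\end{Lemma}

\begin{proof}
We have $Q_{ij}\in(f'_j/f_i)K^{p^n}$. Since $v(\det Q)\leq rc$, some term in the expansion of $\det Q$ has valuation at most $rc$. Each of its factors has valuation between $-c$ and $2rc$.
\end{proof}

\begin{Lemma}\label{lem:gap}
Let $m\geq n$ and $a=a_v(m)$, and assume $5ra<p^n$. Let $x$ be an $n$-frame at distance less than $a/4$ from $e$. Then two of its weights satisfy
\[
a/4<\|\beta_i-\beta_j\|\leq5ra .
\]
\end{Lemma}

\begin{proof}
Suppose not. Then $\|\beta_i-\beta_j\|\leq a/4$ defines an equivalence relation on the weights. Choose a representative in each class. Multiply each $x_i$ by a power of $t$ with exponent at most $a/4$ in absolute value, so that its weight becomes this representative. Now $x$ is at distance less than $a/2$ from $e$.

Let $x'$ be an $m$-frame at distance at most $a$ from $e$. It is also an $n$-frame, at distance at most $3a/2$ from $x$. By Lemma~\ref{lem:weights}, we can multiply its members by powers of $t$ with exponents at most $3ra$ in absolute value, so that their weights modulo $p^n$ are also among the representatives. The two frames are now at distance at most $5ra$.

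The valuation of a nonzero entry of the transition matrix, or of its inverse, is congruent to a difference of representatives. So it is either divisible by $p^n$ or greater than $5ra$ in absolute value. As it is at least $-5ra$, it is nonnegative. Thus $x$ and $x'$ span the same lattice, and the $m$-frame $x'$ is at distance less than $a/2$ from $e$. This gives $a_v(m)<a$, a contradiction.
\end{proof}

\begin{Corollary}\label{cor:jump}
Let $1<\lambda<p^\ell$ with $\ell$ an integer. If $a_v$ is unbounded, then $a_v(n+\ell)\geq\lambda a_v(n)$ for infinitely many $n$.
\end{Corollary}

\begin{proof}
Otherwise $a_v(n)=o(p^n)$, and $a_v(m+1)<\lambda a_v(m)$ for all large $m$. Fix a large $n$ and an $n$-frame at distance at most $a_v(n)$ from $e$. For $m\geq n$, the values $a_v(m)$ cross the interval from $4a_v(n)$ to $p^n/5r$ in steps of ratio less than $\lambda$. The ratio of the endpoints tends to infinity with $n$. So Lemma~\ref{lem:gap} places the numbers $\|\beta_i-\beta_j\|$ in more than $r^2$ disjoint intervals, which is absurd.
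\end{proof}

\section{Checking on curves in a surface}\label{sec:surfaces}

In this section $X$ is a surface and $E$ satisfies condition (c) of Theorem~\ref{thm:main}.

Let $\cO$ be the local ring of a smooth model at a closed point, with parameters $t_1,t_2$. Assume that $\Spec\cO[1/t_1t_2]$ maps to $X$ and that $e$ is a basis of $E$ over it. For $w\in\R_{\geq0}^2$ let $v_w$ be the monomial valuation with $v_w(t_i)=w_i$, and put $a_w=a_{v_w}$.

The $p$-basis $(t_1,t_2)$ is orthogonal for every $v_w$, and the matrices of its projectors have entries in $\cO[1/t_1t_2]$. Hence $a_w(n)$ is a convex homogeneous function of $w$. For a closed cone $\sigma\subseteq\R_{\geq0}^2$, let $a_\sigma(n)$ be its maximum on the segment $\{w\in\sigma: w_1+w_2=1\}$.

\begin{Lemma}\label{lem:scales}
Let $w$ lie in the interior of $\sigma$, and let $\epsilon>0$. There is a constant $N$ such that $a_w(n)\leq\epsilon a_\sigma(n)+N$ for all $n$. In particular, $a_w(n)=o(p^n)$ for all $w\in\R_{>0}^2$.
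\end{Lemma}

\begin{proof}
For $u\in\Z^2$ and $m<p^n$, let $\delta_u^{(m)}$ be the operator which acts on $t^\beta V_n$ by $\binom{\pa{\beta}{u}}{m}$. Let $f_u(w,n)$ be the largest pole order at $v_w$ of the matrices of these operators. It is convex and homogeneous in $w$, and lies between $0$ and $a_w(n)$. If $u$ and $u'$ are linearly independent modulo $p$, then the products $\delta_u^{(m)}\delta_{u'}^{(m')}$ have the same span as the $\pi_\beta$. The Leibniz rule then gives
\begin{equation}\label{eq:two}
a_w(n)\leq f_u(w,n)+f_{u'}(w,n).
\end{equation}

We claim that for each primitive $u$ in the interior of $\sigma$ and each $\epsilon>0$ there is an $N$ with
\begin{equation}\label{eq:own}
f_u(u,n)\leq\epsilon a_\sigma(n)+N\quad\text{for all }n.
\end{equation}
Complete $u$ to a basis $u,u^*$ of $\Z^2$, and let $\tau,z$ be the dual monomials in $t_1,t_2$. They are adapted coordinates for $v_u$, and $\delta_u^{(m)}=\delta_\tau^{(m)}$. The divisor of $v_u$ on the toric blow-up contains $\mathbb{G}_m$ with coordinate $z$.

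Let $b$ be a matrix entry which attains the pole order $f=f_u(u,n)$. Its leading coefficient $\bar b$ is a Laurent polynomial in $z$. Fix an integer $L$ with $w_\pm=Lu\pm u^*\in\sigma$. If $z^i$ occurs in $\bar b$, then $Lf\mp i\leq a_{w_\pm}(n)$. As $f\geq0$, we get $|i|\leq Ca_\sigma(n)$, where $C$ depends only on $u$ and $\sigma$.

Now fix $M$ distinct points of $\mathbb{G}_m$. At one of them, $\bar b$ has multiplicity at most $2Ca_\sigma(n)/M$. Apply Lemma~\ref{lem:vanish} to the curves $z=\text{const}$ through these points. Since $E$ has finite slope, $\alpha(j)\leq\rho j$ for a constant $\rho$ independent of the points. We obtain $f\leq N+4\rho Ca_\sigma(n)/M$. Taking $M$ large proves \eqref{eq:own}.

To prove the lemma, assume $w_1+w_2=1$. On the segment of $\sigma$, the convex functions $f_u(\cdot,n)$ take values in $[0,a_\sigma(n)]$. So near $w$ they are Lipschitz with constant $C'a_\sigma(n)$, where $C'$ depends only on $w$ and $\sigma$. There are primitive vectors $u,u'$, independent modulo $p$, whose rays are arbitrarily close to that of $w$: add the two standard basis vectors to a large vector in $p\Z^2$ near the ray of $w$, and divide each sum by the greatest common divisor of its entries. The first assertion now follows from \eqref{eq:two} and \eqref{eq:own}.

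For the second, take $\sigma=\R_{\geq0}^2$. Then $a_\sigma(n)=O(p^n)$, by convexity and finite slope.
\end{proof}

\begin{Proposition}\label{prop:toric}
For every $w\in\R_{>0}^2$ the function $a_w$ is bounded.
\end{Proposition}

\begin{proof}
By convexity, it suffices to find around each irrational ray in $\R^2_{>0}$ a cone on which $a_w$ is bounded. Put $L=2r^4+1$. The continued fraction expansion of the slope of the ray provides cones
\[
\sigma_0\subset\sigma_1\subset\dots\subset\sigma_L
\]
containing it. Each is generated by a basis of $\Z^2$ lying in $\R_{>0}^2$, and the generators of $\sigma_j$ lie in the interior of $\sigma_{j+1}$. Let $F_j(n)$ be the maximum of $a_u(n)$ over the two generators $u$ of $\sigma_j$. We show that $F_1$ is bounded. Below, $C$ denotes constants which depend only on $r$ and the cones. By convexity, $F_0\leq CF_j$.

\smallskip
\emph{Step 1: frames on cones.} Fix $j$ and $n$. Let $s_1,s_2$ be the monomials dual to the generators of $\sigma_j$. Let $\cO'$ be the local ring of the toric blow-up at the point $s_1=s_2=0$. Let $M$ consist of the elements of $\cO'[1/s_1s_2]\,e$ which lie, at the valuations of both generators, in the lattice spanned by the $\pi_\beta e_i$ of level $n$. Then
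\[
\cO'e\subseteq M\subseteq(s_1s_2)^{-F_j(n)}\cO'e .
\]
The module $M$ is reflexive over a regular local ring of dimension $2$, so it is free. It is stable under the $\pi_\beta$, so it has a basis $x^j$ with $x^j_i\in t^{\beta^j_i}V_n$ for suitable $\beta^j_i\in(\Z/p^n)^2$.

For every primitive $u\in\sigma_j$, this basis is an $n$-frame at $v_u$, with weights $\pa{\beta_i^j}{u}$. Its distance from $e$ is at most $v_u(s_1s_2)F_j(n)$.

\smallskip
\emph{Step 2: choice of $n$.} Suppose that $F_1$ is unbounded. Fix a small $\eta\in(0,1/4)$ and a large $\Theta>1$, both depending only on $r$ and the cones. By Lemma~\ref{lem:scales} there is an $N$ such that, for $j<L$,
\[
F_j(m)\geq N\quad\Longrightarrow\quad F_{j+1}(m)\geq(\Theta/\eta)F_j(m).
\]
Choose $m_1$ with $F_1(m_1)\geq N/\eta$. For $j=1,\dots,L$ put $\lambda_j=F_j(m_j)$, and let $m_{j+1}$ be the least $m$ with $F_j(m)>\eta\lambda_j$. Then $m_1\geq\dots\geq m_{L+1}\geq1$. With $n=m_{L+1}-1$ we have
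\[
\lambda_{j+1}\geq\Theta\lambda_j\quad(j<L),\qquad F_j(n)\leq\eta\lambda_j,\qquad\eta\lambda_L<F_L(n+1).
\]
Letting $\lambda_1\to\infty$ forces $n\to\infty$. Since $F_L(n+1)=o(p^n)$, we may assume that $\lambda_L/p^n$ is as small as we wish.

\smallskip
\emph{Step 3: counting differences of weights.} Take the frames $x^0,\dots,x^L$ for this $n$. For $j\geq1$, let $u_j$ be a generator of $\sigma_j$ with $a_{u_j}(m_j)=\lambda_j$. By Lemma~\ref{lem:gap}, there is a difference $\chi_j$ of two of the $\beta^j_i$ with
\[
\lambda_j/4<\|\pa{\chi_j}{u_j}\|\leq5r\lambda_j .
\]

Let $u,u'$ be the generators of $\sigma_0$. Let $\mathcal{S}$ be the set of $\gamma\in(\Z/p^n)^2$ such that $\pa{\gamma}{u}$ is a difference of two weights of $x^0$ at $v_u$, and $\pa{\gamma}{u'}$ is a difference of two weights of $x^0$ at $v_{u'}$. It has at most $r^4$ elements.

At $v_u$ and $v_{u'}$, the frames $x^0$ and $x^j$ are at distance at most $C\eta\lambda_j$. By Lemma~\ref{lem:weights} there is a $\gamma_j\in\mathcal{S}$ with
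\[
\|\pa{\chi_j-\gamma_j}{u}\|\leq C\eta\lambda_j,\qquad\|\pa{\chi_j-\gamma_j}{u'}\|\leq C\eta\lambda_j .
\]
The vector $u_j$ is an integral combination of $u$ and $u'$ with coefficients bounded by $C$. So for $\eta$ small enough,
\[
\lambda_j/8\leq\|\pa{\gamma_j}{u_j}\|\leq6r\lambda_j .
\]

Since $L>2r^4$, there are indices $i<j<l$ with $\gamma_i=\gamma_j=\gamma_l=\gamma$. There is an integral relation $cu_l=c'u_i+c''u_j$ with $c\neq0$ and coefficients bounded by $C$. As $\lambda_L/p^n$ is small, we get
\[
\lambda_l/8\leq|c|\cdot\|\pa{\gamma}{u_l}\|=\|c\pa{\gamma}{u_l}\|\leq12rC\lambda_j\leq12rC\lambda_l/\Theta .
\]
This is false for large $\Theta$.
\end{proof}

\begin{Proposition}\label{prop:surface}
On a surface, condition \textup{(c)} of Theorem~\ref{thm:main} implies condition \textup{(a)}.
\end{Proposition}

\begin{proof}
Let $v$ be a divisorial valuation with adapted coordinates $(t,y)$. Shrink $X$ so that it is a chart with these coordinates. By resolution of surfaces, there is a smooth projective $\Xb\supseteq X$ whose boundary has strict normal crossings and has a component $D$ corresponding to $v$. The unit $y$ is nonconstant on $D$, so $D$ meets another boundary component.

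Let $x$ be such a crossing point, and let $t_2$ be a local equation of the other component. For a suitable $j\in\Z$, the function $t_1=t\,t_2^{-j}$ is a local equation of $D$. Put $w=(M,1)$. We claim that for large $M$ the operators $\delta_t^{(m)}$ do not lower $v_w$ on $K$.

For $m\geq1$, the element $\delta_t^{(m)}t_2$ lies in $\cO_{\Xb,x}[1/t_1t_2]$. It has order at least $m$ in $t_1$ and, by Lemma~\ref{lem:basic}(b), order at least $-Cm$ in $t_2$. So $v_w(\delta_t^{(m)}t_2)\geq1=v_w(t_2)$ if $M\geq C+1$. Consider the ring homomorphism $T=\sum_m\xi^m\delta_t^{(m)}\colon K\to K\ps{\xi}$. We have shown that $T(t_2)/t_2$ has $v_w$-integral coefficients. Since $T(t)/t=1+\xi$, so does $T(t_1)/t_1$. The claim follows from the chain rule
\[
T(f)=\sum_\nu\delta_{t_1,t_2}^{(\nu)}(f)\,\bigl(T(t_1)/t_1-1\bigr)^{\nu_1}\bigl(T(t_2)/t_2-1\bigr)^{\nu_2}.
\]

Fix such an $M$ with $M>|j|$ at each of the finitely many crossing points on $D$. By Lemma~\ref{lem:basic}(a) and Proposition~\ref{prop:toric}, there is an $N\geq0$ such that $v_w(b)\geq-N$ at each of these points, for all entries $b$ of the matrices of the $\delta_t^{(m)}$.

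Suppose that such an entry has a pole of order $\psi>N$ along $D$. At a crossing point, $\bar b=(t^\psi b)|_D$ has order at least $(M+j)\psi-N>0$. At the other points of $D$ it is regular, because $b$ is regular and $t$ is invertible on $X$. Thus $\bar b$ is a nonzero regular function with a zero on the complete curve $D$, which is impossible. So $a_v$ is bounded, by Lemma~\ref{lem:transversal}.
\end{proof}

\section{Checking on curves and arcs in any dimension}\label{sec:arcs}

We prove Theorem~\ref{thm:main}. The implication (a)$\Rightarrow$(c) follows from Proposition~\ref{prop:equiv} and Kindler's theorem that pullback along a morphism of smooth varieties preserves regular singularity \cite[Thm.~1.3]{KinB}.

\begin{proof}[Proof of \textup{(c)$\Rightarrow$(a)}]
We may assume $d\geq3$. By Lemma~\ref{lem:slope}(c) and Proposition~\ref{prop:surface}, $E$ is regular singular on every smooth surface mapping to $X$.

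Suppose that $a_v$ is unbounded, where $v$ is the valuation of a divisor $D$ on a normal projective model. Choose adapted coordinates $(t,y)$ and an integer $\ell$ with $p^\ell>3d$. By Corollary~\ref{cor:jump}, $a_v(n+\ell)\geq3d\,a_v(n)$ for infinitely many $n$. Each $\delta^{(\mu)}$ is a product of $d$ operators in one variable. So for these $n$, one of the operators $\delta_t^{(m)}$ or $\partial_{y_i}^{(m)}$ with $m<p^{n+\ell}$ has a matrix entry $b$ with $-v(b)\geq3a_v(n)$.

Since $E$ has finite slope, $\dv(b)\geq-p^nR$ for an effective divisor $R$ independent of $n$. By Lemma~\ref{lem:mult} there is a fixed finite set $\Sigma$ of general points of $D$ such that $\mult_x\bar b<p^n$ for some $x\in\Sigma$.

Apply Lemma~\ref{lem:vanish} to the surface through $x$ on which all the $y_l$ with $l\neq i$ are constant; for $\delta_t^{(m)}$ take $i=2$. Only finitely many surfaces occur, so one constant $N$ serves for all of them. We have $\alpha(j)\leq a_v(n)$ for $j<p^n$. Hence $3a_v(n)\leq N+2a_v(n)$ for infinitely many $n$, a contradiction.
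\end{proof}

\begin{proof}[Proof of \textup{(c)$\Rightarrow$(b)}]
An arc factors through a chart, as a homomorphism $\phi\colon\cO(U)\to k\ls{\tau}$. Choose $\xi_1,\dots,\xi_d\in k\ps{\tau}$ of large valuation such that every $\phi(z_i)+\xi_i$ is a Laurent polynomial. By Lemma~\ref{lem:slope}(b), applied to $\cO_X$ and to $E$, the series
\[
\phi'(f)=\sum_\mu\phi(\partial^{(\mu)}f)\,\xi^\mu,\qquad T(s)=\sum_\mu\phi^*(\partial^{(\mu)}s)\,\xi^\mu
\]
converge for $f\in\cO(U)$ and $s\in E(U)$. They define an arc $\phi'$ and a linear map $T\colon\phi'^*E\to\phi^*E$. The matrix of $T$ is congruent to the identity modulo $\tau$.

If $s\in E_n(U)$, then $\partial^{(\mu)}s$ vanishes unless $p^n$ divides $\mu$, and in that case it lies in $E_n(U)$. So $T(s)\in(\phi^*E)_n$, and $T$ is an isomorphism of stratified modules. Since $\phi'(z_i)\in k(\tau)$, the arc $\phi'$ factors through a closed point or through the function field of a curve. Therefore $\phi'^*E$ is regular singular.
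\end{proof}

\begin{proof}[Proof of \textup{(b)$\Rightarrow$(c)}]
Completing a curve at a place gives an arc and does not change $a_v$. So $E$ is regular singular on curves. It remains to show that $E$ has finite slope, and we may assume $d\geq2$.

Take a chart $U$ and a normal projective compactification of it. Let $A_n$ be the largest pole order, along the boundary components, of the matrices of the $\delta^{(\mu)}$ of level $n$. By Lemmas~\ref{lem:basic}(b) and~\ref{lem:slope}(a), it suffices to show that $A_n=O(p^n)$.

Suppose not. Then there is an infinite set of integers $n$ along which $A_n/p^n\to\infty$, and for which $A_n$ is attained by a matrix entry $b_n$ along one fixed component $D$. All limits below are taken along a nonprincipal ultrafilter on this set. By Lemma~\ref{lem:mult} there is a point $x\in D$ with
\[
\lim\,\mult_x(\bar b_n)/A_n\leq1/4 .
\]
We may assume that $x$ lies on no other component and has \'etale coordinates $(t,y)$, vanishing at $x$, with $D=\{t=0\}$.

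A \emph{node} of depth $l\geq1$ is a pair $\nu=(P,l)$, where $P\in t\,k[t]^{d-1}$ has degree less than $l$. Its children are the nodes $(P+ct^l,l+1)$ with $c\in k^{d-1}$. The substitution $y=P+t^ly'$ embeds $\cO_x[1/t]$ in $k[y']\ls{t}$. It defines a divisorial valuation $v_\nu$ with adapted coordinates $(t,y')$.

For a child $\nu$ given by $c$, let $\mu_n(\nu)$ be the multiplicity at $c$ of the leading coefficient of $b_n$ at the parent. For $\nu=(0,1)$, regard $D$ as the parent and put $\mu_n(\nu)=\mult_x\bar b_n$. The substitution $y'=c+ty''$ sends distinct monomials in $t$ and $y'-c$ to distinct monomials in $t$ and $y''$. So the valuation of $b_n$ rises by at most $\mu_n(\nu)$ from the parent to $\nu$, and the leading coefficient at $\nu$ is a polynomial of degree at most $\mu_n(\nu)$.

Call a node $\nu$ of depth $l$ \emph{good} if $\lim\mu_n(\nu)/A_n\leq2^{-l-1}$ and, when $l>1$, its parent is good. The node $(0,1)$ is good. By Lemma~\ref{lem:mult}, the good children of a good node form a Zariski dense subset of $k^{d-1}$. Every good node satisfies
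\begin{equation}\label{eq:good}
\lim\,-v_\nu(b_n)/A_n\geq1/2 .
\end{equation}

Infinite branches of the tree correspond to the arcs $t=\tau$, $y=P(\tau)$, with $P\in\tau\,k\ps{\tau}^{d-1}$. The branches consisting of good nodes form a nonempty complete metric space $\mathcal{B}$. Let $\mathcal{A}_N$ be the set of all branches along which the matrices of the $\delta_\tau^{(m)}$ have pole order at most $N$. By the chain rule, $\mathcal{A}_N$ is defined by polynomial equations, each in finitely many coefficients of $P$. In particular it is closed.

By (b), the sets $\mathcal{A}_N$ cover $\mathcal{B}$. By Baire's theorem, some $\mathcal{A}_N$ contains all good branches through a good node $\nu$. Good children are Zariski dense at each step, so the equations of $\mathcal{A}_N$ hold on all branches through $\nu$. These include the arcs $y'=c$ for all $c\in k^{d-1}$. So, in the coordinates $(t,y')$, the matrices of the $\delta_t^{(m)}$ have pole order at most $N$ at $v_\nu$.

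By Lemma~\ref{lem:transversal}, $a_{v_\nu}$ is bounded. Lemma~\ref{lem:basic}(b) then gives $-v_\nu(b_n)\leq Cp^n$, which contradicts \eqref{eq:good}.
\end{proof}

\section{The curve criterion over countable fields}\label{sec:countable}

We begin with the example for Theorem~\ref{thm:countable}(a).

\begin{Proposition}\label{prop:example}
Let $k$ be countable and $\cO(X)\neq k$. There is a stratified bundle $E$ of rank $2$ on $X$ which does not have finite slope and has the following property. Let $k'\supseteq k$ be algebraically closed, and let $Y$ be a smooth $k'$-variety with
\[
\dim Y+\trdeg_kk'<\trdeg_k\cO(X).
\]
Then the pullback of $E\otimes k'$ along any $\phi\colon Y\to X_{k'}$ is trivial.
\end{Proposition}

\begin{proof}
Enumerate the nonzero elements of $\cO(X)$ as $h_0,h_1,\dots$. Since $X$ is normal, repeatedly extracting $p$-th roots from a nonconstant function gives some $b\in\cO(X)\setminus K^p$. Choose a divisorial valuation $v$ with $v(b)<0$, adapted coordinates $z$, and an index $i$ with $\delta_{z_i}^{(1)}b\neq0$. Put
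\[
f_n=b^{pj_n+1}(h_0\cdots h_n)^p,\qquad s_n=\sum_{m<n}f_m^{p^m},
\]
where the integers $j_n\geq0$ are still to be chosen. Let $E_n$ be the $\cO_X^{p^n}$-span of $e_1$ and $e_2+s_ne_1$ in $\cO_X^2$. This defines a stratified bundle, in which
\[
\delta_{z_i}^{(p^n)}e_2=-\Bigl(\delta_{z_i}^{(p^n)}s_n+\bigl(\delta_{z_i}^{(1)}f_n\bigr)^{p^n}\Bigr)e_1 .
\]
Choose the $j_n$ successively so large that this vector has pole order greater than $np^n$. Then $E$ does not have finite slope.

For $\phi$ as in the statement, the map $\cO(X)\to k'(Y)$ is not injective. So $\phi^*f_n=0$ for large $n$. For such $n$, the vectors $e_1$ and $e_2+s_ne_1$ pull back to a horizontal basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trdeg}]
Let $v$ be divisorial with adapted coordinates $(t,y)$, and write the completion of $K$ as $\kappa\ls{t}$ with $k(y)\subseteq\kappa$. Since $\trdeg_k\kappa=d-1$, we can embed $\kappa$ in $k'$. The map $K\to k'\ls{t}$ is then the completion at a place of a $k'$-curve in $X_{k'}$ on which $y$ is constant. So the matrices of the $\delta_t^{(m)}$ have bounded pole order, and Lemma~\ref{lem:transversal} applies. The second assertion follows from Proposition~\ref{prop:example}.
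\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}\textup{(b)}]
One direction is part (a). For the other, assume that $\trdeg_k\cO(X)\leq1$ and that $E$ is regular singular on all curves. By Theorem~\ref{thm:main} it suffices to show that $E$ has finite slope.

Let $\Xb\supseteq X$ be smooth and projective with strict normal crossings boundary $\bigcup D_i$. The matrix $(D_i\cdot D_j)$ is negative semidefinite. Indeed, if an integral combination of the $D_i$ had positive square, then so would the effective divisor obtained by taking absolute values of the coefficients. By Riemann--Roch this divisor would be big, giving $\trdeg_k\cO(X)=2$. The Perron--Frobenius theorem now gives a real divisor $F=\sum f_iD_i$ with $f_i>0$ and $F\cdot D_i\leq0$ for all $i$.

By weak approximation, choose $(t,y)$ adapted at all the $D_i$. Put $y_1=y$ and $y_2=y+t$. Let $\partial_j^{(m)}$ be the operator $\partial_t^{(m)}$ formed in the coordinates $(t,y_j)$. In either coordinate system, $\partial^{(\nu)}$ is an $\F_p$-linear combination of the $\partial_1^{(m_1)}\partial_2^{(m_2)}$ with $m_1+m_2=|\nu|$. So the Leibniz rule gives the following, for $\rho\geq1$.

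\smallskip
$(*)$ If the matrices of $\partial_1^{(m')}$ and $\partial_2^{(m')}$ have pole order at most $\rho m'$ along $D_i$ for all $m'\leq m$, then the matrix of $\partial^{(\nu)}$ has pole order at most $\rho|\nu|$ along $D_i$ for $|\nu|\leq m$.

\smallskip
Along prime divisors which meet $X$, the function $a_v$ is bounded. By Lemma~\ref{lem:basic}, the poles of the matrices of $\partial_j^{(m)}$ along these divisors are therefore bounded by $mH$. Here $H$ is a fixed effective divisor containing no $D_i$. On each $D_i$, fix more than $3H\cdot D_i$ general points. Let $N\geq0$ be a constant for which Lemma~\ref{lem:vanish} holds for all the curves $y_j=\text{const}$ through these points.

For $m\geq1$, let $\varrho(m)\geq0$ be minimal such that the poles of the matrices of $\partial_1^{(m)}$ and $\partial_2^{(m)}$ are bounded by $\varrho(m)mF+mH$. If $\varrho$ is bounded, then $E$ has finite slope, by $(*)$ and Lemma~\ref{lem:slope}(a).

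Otherwise choose $m$ such that $\varrho(m)$ is large and $\varrho(m)\geq\varrho(m')$ for $m'\leq m$. For some $i$ and $j$, an entry $b$ of the matrix of $\partial_j^{(m)}$ has pole order exactly $\rho m$ along $D_i$, where $\rho=\varrho(m)f_i$. The effective real divisor $\dv(b)+\varrho(m)mF+mH$ does not contain $D_i$, and its intersection number with $D_i$ is at most $mH\cdot D_i$. So $\bar b$ has multiplicity at most $m/3$ at one of the chosen points. Lemma~\ref{lem:vanish}, applied to $t^mb$, and $(*)$ give
\[
(\rho-1)m\leq N+2\rho m/3 .
\]
Thus $\rho\leq3N+3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}\textup{(c)}]
If $G^0$ is a torus, then $E$ becomes a sum of bundles of rank one on the finite \'etale covering with group $G/G^0$. So $E$ has finite slope by Lemma~\ref{lem:slope}(c), and Theorem~\ref{thm:main} applies.

Assume now that $G^0$ is not a torus. Choose a maximal torus $T$ and a Borel subgroup $B\supseteq T$ of $G^0$, and an embedding $G\subseteq\mathrm{GL}_r$ in which $T$ is diagonal. Let $U^+$ be the unipotent radical of $B$. Let $U^-$ be that of the Borel subgroup containing $T$ which is opposite to $B$ modulo the unipotent radical of $G^0$. Then $U^+\neq1$, and $T,U^+,U^-$ generate $G^0$.

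The normalizer of the pair $(B,T)$ meets all components of $G$. Every algebraic group over $k$ has a finite subgroup meeting all its components \cite{Bri}. So there is a finite group $\Gamma\subseteq G(k)$ which normalizes $T$ and $U^\pm$ and satisfies $G=G^0\Gamma$.

\smallskip
\emph{Construction.} There is a smooth connected projective curve on which $\Gamma$ acts freely \cite{Ser}. Choose two points $y_0,y_1$ on it in different orbits. Choose a rational function $c$ which equals $1$ on $\Gamma y_0$, has a simple zero at $y_1$, and is a unit at the other points of $\Gamma y_1$. Let $S'$ be a $\Gamma$-stable affine neighbourhood of $y_0$ on which $c$ is a unit. Put
\[
S=S'/\Gamma,\qquad Y=S'\times\A^1,\qquad X=S\times\A^1,\qquad y=(y_0,0),
\]
and let $s$ be the coordinate on $\A^1$. Enumerate the nonzero elements of $\cO(X)$ as $h_0,h_1,\dots$.

Let $\Gamma$ act on $G^0$ by conjugation. Let $\Omega_n$ be the group of equivariant morphisms $g\colon Y\to G^0$ which have entries in $\cO(Y)^{p^n}$, satisfy $g(y)=1$, and map the zero set of $h_0\cdots h_n$ into $T$. For $(g_n)\in\Omega=\prod_n\Omega_n$, put
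\[
\Phi_n=g_0\cdots g_{n-1},\qquad E'_n=\Phi_n\cdot(\cO_Y^{p^n})^r .
\]
This is a $\Gamma$-equivariant stratified bundle $E'$ on $Y$, so it descends to a stratified bundle $E$ on $X$.

The bundle $E$ is regular singular on every curve. Indeed, some $h_i$ vanishes on the curve. The arc given by a place of the curve lifts to $Y$, because $S'\to S$ extends to an \'etale covering of projective curves. Along the lifted arc, $g_n$ is diagonal for $n\geq i$. So the columns of $\Phi_i$ are $n$-pure there for every $n$.

\smallskip
\emph{The group $\Omega_n$ is Zariski dense in $G^0_{k(Y)}$.} Put $q=p^n$. For each cocharacter $\lambda$ of $T$, the product of the $\Gamma$-conjugates of $\lambda(c^q)$ lies in $\Omega_n$. Taking orders at $y_1$ shows that no nontrivial character of $T$ is trivial on all these products. So they are dense in $T$.

The action of $\Gamma$ descends $U^\pm\otimes k(S')^q$ to a group $\mathcal{U}^\pm$ over $k(S)^q$. It is split unipotent, since this property can be checked over a separable extension \cite[Thm.~B.3.4]{CGP}. So there are isomorphisms of varieties $\A^M\to\mathcal{U}^\pm$ sending $0$ to $1$, and there is a closed subgroup $\iota\colon\mathbb{G}_a\hookrightarrow\mathcal{U}^+$. Clearing denominators, we find a nonzero ideal $J\subseteq\cO(X)$, contained in $(s\,h_0\cdots h_n)$, such that these maps send $q$-th powers of elements of $J$ into $\Omega_n$. Since $J$ is infinite, the closure of $\Omega_n$ contains $U^\pm$. This proves the density.

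\smallskip
\emph{Choice of the $g_n$.} Give $\Omega$ the product of the discrete topologies. The $\Phi_n$ converge to an element $\Phi\in G^0(\widehat{\cO}_{Y,y})$, which depends continuously on $(g_n)$. For a nonzero $P\in\cO_{Y,y}\otimes k[G^0]$, the condition $P(\Phi)\neq0$ is open. It is also dense: given $g_0,\dots,g_{n-1}$, choose $g_n$ with $P(\Phi_ng_n)\neq0$, and put $g_m=1$ for $m>n$.

Let $v$ be the valuation of $k(Y)$ given by $s=\infty$. For each integer $N$, the condition $\sup_na_v(n)>N$ on $E'$ is open. To see that it is dense, fix $g_0,\dots,g_{n-1}$. Take $g_n=\iota(f^q)$, where $f=s^{pj+1}h^p$ and $0\neq h\in J$. The matrix of $\delta_s^{(q)}$ is then
\[
\Phi_{n+1}\,\delta_s^{(q)}(\Phi_{n+1}^{-1})=-f^q\,\Phi_n\,\iota'(0)\,\Phi_n^{-1}+\Phi_n\,\delta_s^{(q)}(\Phi_n^{-1}).
\]
As $\iota'(0)\neq0$, its pole order tends to infinity with $j$.

There are countably many conditions, so by Baire's theorem some $(g_n)$ satisfies all of them. Then $E'$ is not regular singular, and hence neither is $E$.

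\smallskip
\emph{The monodromy group.} The construction applies to all representations of $G$ and is compatible with tensor products. So the monodromy groups satisfy $G(E')\subseteq G(E)\subseteq G$ and $G(E')\subseteq G^0$. Since $Y$ is connected, $G(E)$ maps onto $G/G^0$. It remains to show that $G(E')=G^0$.

If not, Chevalley's theorem gives a representation $W$ of $G^0$ and a line $kw\subseteq W$ which is stable under $G(E')$ but not under $G^0$. This line is the fibre at $y$ of a stratified line subbundle $\mathcal{L}\subseteq\cO_Y\otimes W$. The formal horizontal section with value $w$ at $y$ is $\Phi w$, so $\Phi w$ lies in the completion of $\mathcal{L}$. The equations expressing $gw\in\mathcal{L}$ do not vanish identically on $G^0_{k(Y)}$, because $kw$ is not stable under $G^0$. So $P(\Phi)=0$ for some nonzero $P$, contrary to the choice of $(g_n)$.
\end{proof}

\begin{thebibliography}{DKSS13}

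\bibitem[Bat15]{Bat} G.~Battiston, \emph{The variation of the monodromy group in families of stratified bundles in positive characteristic}, Doc. Math. \textbf{20} (2015); arXiv:1405.5257.

\bibitem[Bri15]{Bri} M.~Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. \textbf{279} (2015), 135--153.

\bibitem[CM97]{CM} G.~Christol and Z.~Mebkhout, \emph{Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques II}, Ann. of Math. \textbf{146} (1997), 345--410.

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[Del70]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DKSS13]{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

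\bibitem[Dwo97]{Dw} B.~Dwork, \emph{On exponents of $p$-adic differential modules}, J. Reine Angew. Math. \textbf{484} (1997), 85--126.

\bibitem[Gie75]{Gie} D.~Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 1--31.

\bibitem[Ked09]{Ked} K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals, III: Local semistable reduction at monomial valuations}, Compos. Math. \textbf{145} (2009), 143--172.

\bibitem[KS10]{KS} M.~Kerz and A.~Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. \textbf{346} (2010), 641--668.

\bibitem[Kin14]{KinB} L.~Kindler, \emph{Pullback of regular singular stratified bundles and restriction to curves}, arXiv:1410.5172.

\bibitem[Kin15]{KinA} L.~Kindler, \emph{Regular singular stratified bundles and tame ramification}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1210.5077.

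\bibitem[Liu02]{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[MvdP03]{MvdP} B.~H.~Matzat and M.~van der Put, \emph{Iterative differential equations and the Abhyankar conjecture}, J. Reine Angew. Math. \textbf{557} (2003), 1--52.

\bibitem[Ser58]{Ser} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\end{thebibliography}

\end{document}
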